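\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\IQ}{{\bf Q}}

\subjclass[2020]{Primary: 14H52; Secondary: 11G05, 11G07.}

\begin{document}
\title[Simultaneous Torsion in the Weierstrass Family]
{Simultaneous Torsion in the Weierstrass Family via Chords and Tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Habegger says that the points with abscissas $1$, $2$, and $3$
all have finite order on at most finitely many complex elliptic curves
$y^2=x^3+ax+b$. We give a short proof that uses only the formulas for the
group law and a $2$-adic absolute value. It shows that there is exactly one
such curve, namely $y^2=x^3-11x+14$.
\end{abstract}

\maketitle

\section{Main Result}

Masser and Zannier \cite{MZ} showed that the points with abscissas $2$ and
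$3$ on the Legendre curve $y^2=x(x-1)(x-\lambda)$ both have finite order for
at most finitely many $\lambda$. This was an early case of the relative
Manin--Mumford Conjecture. They asked for an analog in the family
$y^2=x^3+ax+b$, which has two parameters and so calls for three points.
Habegger \cite[Theorem 1]{Habegger} answered the question by proving
finiteness for the abscissas $1,2,3$.

We give an elementary proof of his theorem in the following sharper form.

\begin{theorem}\label{thm:main}
Let $a$ and $b$ be complex numbers with $4a^3+27b^2\neq 0$. The points
\[
(1,\sqrt{1+a+b}),\qquad (2,\sqrt{8+2a+b}),\qquad (3,\sqrt{27+3a+b})
\]
all have finite order on $y^2=x^3+ax+b$ if and only if $(a,b)=(-11,14)$.
In that case their orders are $4$, $2$, and $4$.
\end{theorem}

Habegger's proof combines the Pila--Wilkie counting theorem, a height
inequality, David's bound for torsion, functional transcendence, and an
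analysis of Tate curves. The relative Manin--Mumford Conjecture has since
been proved by Gao and Habegger \cite{GH}; see also K\"uhne \cite{Kuehne}
for products of elliptic families. These deep results concern Zariski
density, and a further argument is needed to get finiteness from them.

The work closest to ours is that of Stoll \cite{Stoll}, who brought $2$-adic
methods to these questions and showed that Masser and Zannier's set of
$\lambda$ is empty. He also obtained a partial result for the Weierstrass
family \cite[Section 5]{Stoll}: three $2$-adically integral abscissas with
pairwise distinct reductions admit at most three pairs $(a,b)$ \emph{for
which $b$ is $2$-adically integral}. He left the case of non-integral $b$
open. Moreover, the triple $1,2,3$ does not satisfy his hypothesis, as $1$
and $3$ have the same reduction. Mavraki \cite{Mavraki} treated the
subfamily $a=0$, and reproved Stoll's result for the Legendre family, using
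the $2$-adic dynamics of the duplication map.

Our new observation is that the $2$-adic proximity of $1$ and $3$ forces the
missing integrality. A line through two torsion points cannot be
$2$-adically steep, as we recall in Section \ref{sec:lines}. In Section
\ref{sec:reduction} we express $a$ and $b$ through the slopes of two chords
from $x=1$ to $x=3$, and read off that both are integral. Tangents then show
that the point with $x=2$ has order $2$. This leaves one parameter, which we
determine in Section \ref{sec:proof} by doubling the other two points.

The remaining ingredients have precedents. The bounds in Section
\ref{sec:lines} are of the classical Nagell--Lutz type. We derive them from
the fact that $\infty$ is $2$-adically attracting under duplication, which
Mavraki also exploits. The congruence $x^2\equiv a$ behind Proposition
\ref{prop:reduction} is Stoll's, who obtains it from division polynomials.
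Doubling once to separate abscissas that agree modulo $2$ but not modulo $4$
is a device he uses for the Legendre family \cite[Section 3]{Stoll}. We do
not rely on any result of the papers above. Our argument depends on the
$2$-adic position of $1,2,3$, and does not recover Habegger's intermediate
results on arbitrary surfaces.

\section{Lines Through Torsion Points}\label{sec:lines}

Let $K$ be a finitely generated extension field of $\IQ$. The $2$-adic
absolute value of $\IQ$ extends to a non-archimedean absolute value
$|\cdot|$ of $K$. Indeed, one takes the Gauss norm with respect to a
transcendence basis and then passes to a finite extension, see
\cite[Chapter XII]{Lang}. We fix such an absolute value, so $|2|=1/2$.

Let $E$ be an elliptic curve $y^2=x^3+ax+b$ with $a,b\in K$. We write $0$
for its point at infinity and $[N]$ for multiplication by $N$. Suppose that
$P,Q\in E(K)$ and that $P$, $Q$, $P+Q$ are non-zero. The line through $P$
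and $Q$, which is the tangent if $P=Q$, then has a finite slope $m$, and
\begin{equation}\label{eq:add}
m^2=x(P)+x(Q)+x(P+Q).
\end{equation}
If $P=(x,y)$ with $y\neq0$, then the tangent at $P$ has slope
$(3x^2+a)/(2y)$, and
\begin{equation}\label{eq:dup}
x([2]P)=\frac{x^4-2ax^2-8bx+a^2}{4(x^3+ax+b)}.
\end{equation}
These formulas \cite[III.2.3]{Silverman} are all that we need from the
theory of elliptic curves. We set
\[
R=\max\{1,|a|^{1/2},|b|^{1/3}\}.
\]

\begin{proposition}\label{prop:slope}
Let $P,Q\in E(K)$ be non-zero torsion points.
\begin{enumerate}
\item[(i)] We have $|x(P)|\le R$.
\item[(ii)] If $P+Q\neq0$, then the slope $m$ of the line through $P$ and
$Q$ satisfies $|m|^2\le R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $x=x(P)$ and suppose $|x|>R$. Then $|a|<|x|^2$ and $|b|<|x|^3$. So the
numerator in \eqref{eq:dup} has absolute value $|x|^4$ and the denominator
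has absolute value $|x|^3/4$. Hence $[2]P\neq0$ and $|x([2]P)|=4|x|>R$. By
induction $|x([2^n]P)|=4^n|x|$ for all $n\ge0$. Thus $P$ has infinitely many
distinct multiples, a contradiction. This proves (i).

Part (ii) follows from \eqref{eq:add} on applying (i) to $P$, $Q$, and
$P+Q$.
\end{proof}

\section{Reduction of Torsion Points}\label{sec:reduction}

Now let $a,b$ be complex numbers with $4a^3+27b^2\neq0$. We denote the three
points in Theorem \ref{thm:main} by $P_i=(i,y_i)$ for $i=1,2,3$ and assume
that they are torsion. We apply the previous section to the field
$K=\IQ(a,b,y_1,y_2,y_3)$.

For $u,v\in K$ we write $u\equiv v$ if $|u-v|<1$. For elements of absolute
value at most $1$ this means equality in the residue field, which has
characteristic $2$. The goal of this section is the following statement.

\begin{proposition}\label{prop:reduction}
We have $P_2=(2,0)$. Every torsion point $P\in E(K)$ other than $0$ and
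$P_2$ satisfies $x(P)\equiv1$.
\end{proposition}

The key step involves only $P_1$ and $P_3$.

\begin{lemma}\label{lem:integral}
We have $R=1$ and $a\equiv1$.
\end{lemma}

\begin{proof}
The chords joining $P_3$ to $P_1$ and to $-P_1$ have slopes
\[
m=\frac{y_3-y_1}{2}\quad\text{and}\quad m'=\frac{y_3+y_1}{2}.
\]
Since $4mm'=y_3^2-y_1^2=26+2a$ and $(m'-m)^2=y_1^2=1+a+b$, we find
\begin{equation}\label{eq:ab}
a=2mm'-13\quad\text{and}\quad b=(m'-m)^2-1-a.
\end{equation}
Proposition \ref{prop:slope}(ii) gives $|m|,|m'|\le R^{1/2}$. So
\eqref{eq:ab} yields $|a|\le R$ and then $|b|\le R$. By the definition of
$R$ we get $R\le R^{1/2}$, hence $R=1$. Now $|2mm'|<1$, so
$a\equiv-13\equiv1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $P=(x,y)\in E(K)$ be a non-zero torsion point. Lemma \ref{lem:integral}
and Proposition \ref{prop:slope}(i) give $|a|,|b|,|x|\le1$, and therefore
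$|y|\le1$.

Suppose $y\neq0$. The slope $m$ of the tangent at $P$ satisfies $|m|\le1$ by
Proposition \ref{prop:slope}(ii). As $a\equiv1$, we obtain
\[
(x-1)^2\equiv 3x^2+a=2ym\equiv0,
\]
so $x\equiv1$. Because $2\not\equiv1$, this also proves that $y_2=0$.

Thus $b=-8-2a$, and the equation of $E$ reads $y^2=(x-2)(x^2+2x+4+a)$. In
the remaining case $y=0$ and $x\neq2$ we get
$(x-1)^2\equiv x^2+2x+4+a=0$. So again $x\equiv1$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

Suppose that $P_1,P_2,P_3$ are torsion, and keep the notation of Section
\ref{sec:reduction}. We know that $b=-8-2a$. Putting $r=(a+11)/4$ we have
\[
(a,b)=(4r-11,\,14-8r),\qquad y_1^2=4(1-r),\qquad y_3^2=4(2+r).
\]
If $r\neq1$, the square of the slope of the tangent at $P_1$ is
$(r-2)^2/(1-r)$. If $r\neq-2$, the corresponding quantity at $P_3$ is
$(r+4)^2/(2+r)$. Under these respective conditions \eqref{eq:add} gives
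\begin{equation}\label{eq:doubles}
x([2]P_1)=2+\frac{r^2}{1-r}\quad\text{and}\quad
x([2]P_3)=2+\frac{r^2}{2+r}.
\end{equation}

Assume $r\notin\{0,1,-2\}$. Then the torsion points $[2]P_1$ and $[2]P_3$
differ from $0$ and $P_2$. By Proposition \ref{prop:reduction},
\[
\frac{r^2}{1-r}\equiv1\quad\text{and}\quad\frac{r^2}{2+r}\equiv1.
\]
We must have $|r|\le1$, since otherwise the first fraction would have
absolute value $|r|>1$. So we may clear denominators and find
$1-r\equiv r^2\equiv2+r$. In characteristic $2$ this says $1\equiv0$, which
is false. Therefore $r\in\{0,1,-2\}$. This already proves Habegger's
finiteness theorem.

It remains to examine the three values of $r$.

If $r=-2$, then $x([2]P_1)=10/3$ by \eqref{eq:doubles}. This number is
neither equal to $2$ nor congruent to $1$, contrary to Proposition
\ref{prop:reduction}.

If $r=1$, then $(a,b)=(-7,6)$ and $x([2]P_3)=7/3$. Now \eqref{eq:dup} gives
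$x([4]P_3)=217/48$. This number has absolute value $16>1=R$, contrary to
Proposition \ref{prop:slope}(i).

So $r=0$ and $(a,b)=(-11,14)$.

Conversely, this pair has $4a^3+27b^2=-32\neq0$, and $P_2=(2,0)$ has order
$2$. The identities \eqref{eq:doubles} come from the group law alone. For
$r=0$ they show that $[2]P_1=[2]P_3=P_2$. Hence $P_1$ and $P_3$ have order
$4$, and Theorem \ref{thm:main} is proved. \qed

\end{document}
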